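# The Dyson equation with rough coefficients: optimal regularity, uniqueness and long-time convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_t m+\partial_x(m(Hm+b))=0$, which governs the spectrum of large random matrices, starting from an arbitrary probability measure. If the drift $b$ is $\alpha$-Hölder in space, with $\alpha\ne1/3$, then every weak solution is $\min(\alpha,1/3)$-Hölder at every positive time, and this exponent is optimal. If $b$ is bounded and merely continuous in space, weak solutions are unique and the particle system converges. We deduce well-posedness and optimal regularity for general interaction kernels without spectral dominance. We also prove convergence to a stationary state for $C^1$ confining potentials, with no convexity assumption.

## 1. Introduction

Consider the particle system
$$dX_i=\frac1N\sum_{j\ne i}\frac{f(X_i,X_j)}{X_i-X_j}\,dt+b(t,X_i)\,dt+\sigma_N\,dW_i,\qquad \sigma_N\to0, \tag{1}$$
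where the $W_i$ are independent Brownian motions. For $f=1$ this is Dyson Brownian motion with a drift. Its formal limit is the Dyson equation
$$\partial_t m+\partial_x\big(m(Hm+b)\big)=0,\qquad Hm(x)=\mathrm{p.v.}\!\int\frac{m(dy)}{x-y}. \tag{2}$$

Unless stated otherwise, $b$ is a bounded Borel function and $B=\sup|b|$. A *solution* is a narrowly continuous curve $(m_t)_{t\ge0}$ of probability measures such that, for all $\zeta\in C_b^2(\mathbb R)$ and in the time-integrated sense,
$$\frac d{dt}\int\zeta\,dm_t=\frac12\iint\frac{f(x,y)\zeta'(x)-f(y,x)\zeta'(y)}{x-y}\,m_t(dx)\,m_t(dy)+\int b\,\zeta'\,dm_t . \tag{3}$$
The integrand is extended to the diagonal by continuity. No density, moment or entropy is assumed.

We write $u_t(x)=m_t((-\infty,x])$. The Kolmogorov distance is $d_K(m,\tilde m)=\sup|u-\tilde u|$, and $[\,\cdot\,]_\alpha$ is the Hölder seminorm in $x$.

### Previous results

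*Regularity.* For $f=1$ and $b=0$, Biane [5] used the explicit solution to prove the sharp result $m_t\in C^{1/3}$. For regular potentials, Biane and Speicher [6] obtained $L^\infty$ and $H^{1/2}$ bounds. Bertucci, Lasry and Lions [3] sought methods that survive changes to the equation. They proved the $L^\infty$ bound for Lipschitz drifts and kernels with spectral dominance, a monotonicity condition on $f(x,y)/(x-y)$.

Lions asked for a quantitative form of Biane's theorem (see [13]). The best result with a drift is due to Pesce [13]. For $f=1$, Lipschitz $b$ and finite second moment, he proves $m\in L^3_{\rm loc}((0,\infty);C^{1/3})$, hence $C^{1/3}$ regularity at almost every time.

*Uniqueness.* The results we know all require at least a one-sided Lipschitz bound on $b$. Li, Li and Xie [11] treat $b=-V'$ with $V''\ge-C$. Viscosity solutions are unique for Lipschitz $b$ [2] and for $b'\ge-C$ [3]. Without spectral dominance, [3] requires a smooth kernel and a Hölder initial density. Bertucci, Lions and Souganidis [4] describe well-posedness for general drifts as "mostly an open question".

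*Long-time behaviour.* For $b=-V'$, convergence is known for convex $V$ [11], for quartic double wells in a range where the stationary measure is unique [8], and for some mildly non-convex potentials [12]. With deep wells, solutions need not converge to the energy minimizer [6, §7.1].

### New results

In Theorems 1 and 3, we fix $\alpha\in(0,1)\setminus\{1/3\}$ and put $\beta=\min(\alpha,1/3)$.

**Theorem 1 (optimal regularity).** *Let $f=1$ and $\sup_t[b(t,\cdot)]_\alpha\le L$. Every solution has a density at every $t>0$. With $\lambda=\min(\sqrt t,\,L^{-1/(1+\alpha)})$,*
$$\|m_t\|_\infty+\|Hm_t\|_\infty\le C\lambda^{-1},\qquad [m_t]_\beta+[Hm_t]_\beta\le C\lambda^{-1-\beta}.$$
*If $\alpha>1/3$, then also $[m_t^3]_\alpha\le C\lambda^{-3-\alpha}$. The constant $C$ depends only on $\alpha$.*

The exponent $\beta$ is optimal. Any compactly supported $C^\alpha$ probability density $m$ is stationary for the drift $b=-Hm\in C^\alpha$, so one cannot exceed $\alpha$. For $b=0$ and $m_0=\frac12(\delta_{-1}+\delta_1)$, the density has the classical cusp $m_1(x)\sim c|x|^{1/3}$, so one cannot exceed $1/3$.

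**Theorem 2 (uniqueness for continuous drifts).** *Let $f=1$, and let $b(t,\cdot)$ be continuous for each $t$.*

1. *Every probability measure $m_0$ is the initial value of exactly one solution.*
2. *Any two solutions satisfy $\sup_x(u_t-\tilde u_t)\le\sup_x(u_0-\tilde u_0)$. In particular, $d_K(m_t,\tilde m_t)$ is nonincreasing.*
3. *If the empirical measures of non-colliding solutions of (1) converge to $m_0$ at time $0$, then they converge to $m_t$ in probability, locally uniformly in time.*

Without the term $Hm$, uniqueness fails for continuous $b$, by Peano's example. Theorem 2 says that eigenvalue repulsion restores it. The noise $\sigma_N$ may be zero.

**Theorem 3 (no spectral dominance).** *Let $\sup_t[b(t,\cdot)]_\alpha<\infty$, and let $f\in C_b^{1,\alpha}(\mathbb R^2)$ satisfy*
$$\inf_x f(x,x)>0,\qquad \sup_x\int_{|y-x|>1}\frac{|\partial_yf(x,y)|}{|x-y|}\,dy<\infty .$$
*Then parts 1 and 3 of Theorem 2 hold. Moreover, with $C$ independent of the initial data,*
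$$\|m_t\|_\infty\le C(1+t^{-1/2}),\qquad [m_t]_\beta\le C(1+t^{-(1+\beta)/2}),$$
$$d_K(m_t,\tilde m_t)\le e^{C(\sqrt t+t)}\,d_K(m_0,\tilde m_0).$$

**Theorem 4 (non-convex potentials).** *Let $f=1$ and $b=-V'$, where $V\in C^1(\mathbb R)$ and $\liminf_{|x|\to\infty}\operatorname{sgn}(x)V'(x)>0$. Here $V'$ may be unbounded. For compactly supported $m_0$, there is exactly one solution whose support is bounded locally uniformly in time. As $t\to\infty$, it converges in $d_K$ to a stationary solution. If $V'$ is locally $\alpha$-Hölder, the densities converge in $C^{\beta'}$ for every $\beta'<\min(\alpha,1/3)$.*

We do not prove uniqueness for discontinuous drifts, such as the upward jumps allowed in [3] or the finite-energy controls of [4]. For $\alpha=1/3$, Theorem 1 gives every exponent below $1/3$.

### Methods

Theorem 1 uses complex characteristics, as in [5, 10]. The new device is a path that alternates between backward characteristics and vertical segments. The first kind of move decreases a certain scale-invariant ratio at rate $1$, and the second increases it at rate at most $2$. Balancing these rates gives the exponent $1/3$.

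Theorem 2 rests on an energy estimate for an obstacle-problem envelope of $u-\tilde u$. Guillen and Schwab [9] used obstacle problems to define envelopes in nonlocal maximum principles. We also use Cotlar's identity as in [13], the Córdoba–Córdoba inequality [7], and a commutator estimate of the kind used for modulated energies [15].

## 2. Preliminaries

In Sections 2–4, $f=1$. For $z=\xi+i\eta$ with $\eta>0$, put
$$g(t,z)=\int\frac{m_t(dx)}{x-z},\qquad v=\operatorname{Im}g,\qquad T=\int\frac{m_t(dx)}{|x-z|^2}=\frac v\eta .$$
Then $|g|\le1/\eta$ and $|g'|\le T$, where $g'=\partial_zg$. Taking $\zeta(x)=(x-z)^{-1}$ in (3) gives
$$\partial_tg=gg'-\int\frac{b(t,x)}{(x-z)^2}\,m_t(dx). \tag{4}$$
The right side is holomorphic in $z$ and bounded on each half-plane $\{\eta\ge\eta_0\}$. Hence, outside a single null set of times, (4) and its $z$-derivatives hold for all $z$. In particular, the chain rule applies along Lipschitz curves.

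We write $h^\eta$ for the convolution of $h$ with the Poisson kernel at height $\eta$. We put $A=H\partial_x$, which has Fourier symbol $\pi|k|$. Since $g(t,\cdot+i\eta)=-Hm^\eta+i\pi m^\eta$, the imaginary part of (4), integrated in $\xi$, reads
$$\partial_tu^\eta=-J_\eta,\qquad J_\eta=m^\eta Hm^\eta+(bm)^\eta . \tag{5}$$

**Lemma 5.** *Every solution with a bounded Borel drift satisfies*
$$v(t,z)\le t^{-1/2}+B\log_+(\sqrt t/\eta), \tag{6}$$
*and $m\in(L^2\cap L^3)((t_0,t_1)\times\mathbb R)$ whenever $0<t_0<t_1<\infty$.*

*Proof.* The bound (6) is trivial for $\eta\ge\sqrt t$. For $\eta<\sqrt t$, follow $\dot z=-g$ backward from $(t,z)$. Along this curve $\dot\eta=-v=-\eta T$ and $|\dot v|\le BT$, so $|dv/d\log\eta|\le B$.

If (6) failed, then $v>t^{-1/2}$ would hold at all heights up to $\sqrt t$. The curve would reach height $\sqrt t$ in time less than $t$. There $v\le1/\eta=t^{-1/2}$, a contradiction.

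For the second claim, note that $m^rHm^r=-\operatorname{Im}(g^2)/2\pi$. Thus $J_r$ and $Hm^r$ both evolve in $r$ by the Poisson semigroup, which is symmetric. Also $\partial_rHm^r=\pi\partial_xm^r$. Therefore
$$\pi\,\partial_t\|m^r\|_2^2=2\pi\int J_r\,\partial_xm^r=\partial_r\int J_r\,Hm^r .$$
For $\eta<h$, define
$$\mathcal E_{\eta,h}(t)=\pi\int_\eta^h\|m_t^r\|_2^2\,dr=\frac12\iint\log\frac{|x-y+2ih|}{|x-y+2i\eta|}\,m_t(dx)\,m_t(dy)\ge0 .$$
Then
$$\frac d{dt}\mathcal E_{\eta,h}=\int J_h\,Hm^h-\int J_\eta\,Hm^\eta,\qquad \Big|\int J_h\,Hm^h\Big|\le h^{-2}+Bh^{-1}. \tag{7}$$

Cauchy's theorem gives $\int g(t,\xi+i\eta)^3d\xi=0$, whence $\int m^\eta(Hm^\eta)^2=\frac{\pi^2}3\int(m^\eta)^3$. Since $|(bm)^\eta|\le Bm^\eta$, we get
$$\int J_\eta\,Hm^\eta\ge\frac{\pi^2}6\int(m^\eta)^3-\frac{B^2}2 .$$
By (6), $\mathcal E_{\eta,1}(t_0)\le\int_0^1\sup_\xi v(t_0,\xi+ir)\,dr<\infty$. Integrating (7) with $h=1$ therefore bounds $m^\eta$ in $L^3((t_0,t_1)\times\mathbb R)$, uniformly in $\eta$. So $m\in L^3$, and $m\in L^2$ by interpolation with $L^1$. ∎

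We will also use the elementary bound
$$m_t([\xi-\eta,\xi+\eta])\le2\eta\,v(t,\xi+i\eta). \tag{8}$$
Together with (6), it shows that $u_t$ is continuous for $t>0$.

## 3. Optimal regularity

Assume $[b(t,\cdot)]_\alpha\le L$ for all $t$. Define
$$q=\eta|g'|\le v,\qquad \kappa=\frac{\eta^2}T\int\frac{m_t(dx)}{|x-z|^4}\in(0,1].$$
Our goal is $q\le C\eta^\beta$. The identity
$$|x-z|^{-2}-\operatorname{Re}(x-z)^{-2}=2\eta^2|x-z|^{-4}$$
and Jensen's inequality $\int|x-z|^{-4}dm_t\ge T^2$ give
$$\operatorname{Re}g'=(1-2\kappa)T,\qquad 2\kappa\ge1-\frac qv,\qquad \kappa\ge\eta v . \tag{9}$$

A *characteristic* is a solution of
$$\dot z=-g(t,z)+b(t,\operatorname{Re}z).$$
Along it, $\dot\eta=-v<0$. By Carathéodory's theorem, from every point there is a characteristic running backward to time $0$. We do not need it to be unique.

We parametrize both characteristics and vertical segments ($t$ and $\xi$ fixed) by $s=\log\eta$. On a characteristic, $ds/dt=-T$.

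**Lemma 6.** *On a vertical segment,*
$$\frac{d\log v}{ds}=1-2\kappa,\qquad \frac{d\log\kappa}{ds}\le2+2\kappa . \tag{10}$$
*On a characteristic, almost everywhere,*
$$\Big|\frac{dv}{ds}\Big|\le2L\eta^\alpha,\qquad \frac{d\log\kappa}{ds}\le-1+2\kappa+\frac{6L\eta^\alpha}v,\qquad \frac{dq}{ds}\ge2\kappa q-2L\eta^\alpha . \tag{11}$$

*Proof.* The equality in (10) is $\partial_\eta v=\operatorname{Re}g'$. The inequality follows because $\kappa=\eta^3v^{-1}\int|x-z|^{-4}dm_t$ and the integral decreases with $\eta$.

For (11), put
$$\mathcal R[\psi]=\int\big(b(t,x)-b(t,\xi)\big)\,\partial_x\psi(x)\,m_t(dx).$$
If $\psi=|x-z|^{-j}$ or $\psi=(x-z)^{-j}$, then
$$|\mathcal R[\psi]|\le jL\eta^{\alpha-1}\int|\psi|\,dm_t . \tag{12}$$
By (4), along a characteristic,
$$\frac{dg}{dt}=\mathcal R[(x-z)^{-1}],\qquad \frac{dg'}{dt}=(g')^2+\mathcal R[(x-z)^{-2}].$$
Hence $\dot v=\eta\,\mathcal R[|x-z|^{-2}]$ and $\dot T=T^2+\mathcal R[|x-z|^{-2}]$. The first inequality in (11) follows from (12).

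Next let $D=T-\operatorname{Re}g'=2\kappa T$. Since $\operatorname{Re}\big((g')^2\big)\le(\operatorname{Re}g')^2$,
$$\dot D=T^2-\operatorname{Re}\big((g')^2\big)+2\eta^2\mathcal R[|x-z|^{-4}]\ge D(2T-D)-4L\eta^{\alpha-1}D .$$
Subtracting $\dot T/T\le T+2L\eta^{\alpha-1}$ from $\dot D/D$ gives
$$\frac d{dt}\log\kappa\ge(1-2\kappa)T-6L\eta^{\alpha-1}.$$
This is the second inequality. Finally,
$$\frac d{dt}|g'|\le(1-2\kappa)T|g'|+2L\eta^{\alpha-1}T,$$
so $\dot q\le T(-2\kappa q+2L\eta^\alpha)$. This is the third. ∎

**Lemma 7 (nondegeneracy).** *There are $c,\varepsilon,\Theta>0$, depending only on $\alpha$, with the following property. If $L\le\varepsilon$, then $\kappa\ge c$ at every point where $t\ge\Theta$, $\eta\le1$ and $v\ge\eta^\beta$.*

*Proof.* Put
$$\gamma=\tfrac12\big(\alpha+\tfrac13\big),\qquad M=1+\frac1{|3\gamma-1|}+\frac1{|\alpha-\gamma|},$$
$$c=\frac1{8e^5M},\qquad \varepsilon=\frac1{24eM},\qquad \Theta=eM+1 .$$
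Suppose that $\kappa<c$ at such a point, and let its height be $e^{s_0}$. We construct a path from this point to height $1$, where (9) will fail.

*The schedule.* For $s\in[s_0,0]$, define
$$n(s)=\begin{cases}\gamma(s-s_0),&\alpha<1/3,\\ (\gamma s-s_0/3)_+,&\alpha>1/3.\end{cases}$$
Then $n(s_0)=0$ and $0\le n'\le1$. If $\alpha<1/3$, then $\alpha<\gamma<1/3$ and
$$3n-(s-s_0)=(3\gamma-1)(s-s_0),\qquad \alpha s-\beta s_0-n=(\alpha-\gamma)(s-s_0).$$
If $\alpha>1/3$, then $1/3<\gamma<\alpha$ and
$$3n-(s-s_0)=\max\{s_0-s,\,(3\gamma-1)s\},\qquad \alpha s-\beta s_0-n\le(\alpha-\gamma)s .$$
In both cases $3n(0)+s_0\le0\le\beta s_0+n(0)$, and
$$\int_{s_0}^0e^{3n-(s-s_0)}\,ds\le M,\qquad \int_{s_0}^0e^{\alpha s-\beta s_0-n}\,ds\le M . \tag{13}$$

Cut $[s_0,0]$ into finitely many intervals of length at most $1$. Let $\bar n$ be the continuous function that agrees with $n$ at their endpoints and has, on each interval, first slope $1$ and then slope $0$. Then $n\le\bar n\le n+1$.

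*The path.* Starting from the given point, move vertically upward where $\bar n'=1$. Follow a backward characteristic where $\bar n'=0$. Put
$$I(s)=\int_{s_0}^s\Big(2\kappa+\frac{6L\eta^\alpha}v\Big)\,ds' .$$
Stop as soon as $s=0$, or $I=1$, or the time coordinate reaches $0$.

By Lemma 6, along the path,
$$(\log v)'\ge\bar n'-I',\qquad (\log\kappa)'\le3\bar n'-1+I'.$$
Up to the stopping point, it follows that
$$v\ge e^{\beta s_0+n(s)-1},\qquad \kappa\le c\,e^{3n(s)-(s-s_0)+4}. \tag{14}$$
By (13), $I\le2e^4Mc+6eM\varepsilon\le\frac12$. The elapsed time is at most
$$\int\frac\eta v\,ds\le\int\frac{\eta^\alpha}v\,ds\le eM<\Theta .$$
So the path reaches $s=0$. There (14) gives $\kappa\le ce^4<e^{-1}\le v=\eta v$, which contradicts (9). ∎

**Proof of Theorem 1.** Decrease the constants of Lemma 7 so that $\varepsilon\le\alpha/2$ and $2c\le\beta/2$. For $\rho>0$, the rescaling
$$m\mapsto\rho\,m(\rho^2t,\rho x),\qquad b\mapsto\rho\,b(\rho^2t,\rho x)$$
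preserves (2) and replaces $L$ by $\rho^{1+\alpha}L$. Take $\rho$ to be a small multiple of $\lambda$. It then suffices to bound the norms by $C(\alpha)$ when $L\le\varepsilon$ and $t\ge\Theta+2$.

Fix a point at such a time, with height $\eta_0=e^{s_0}\le1$, and let $v_0$ be the value of $v$ there. If $v_0\le2\eta_0^\beta$, then $q\le2\eta_0^\beta$ at that point.

Otherwise, put $\eta_1=e^{s_1}=\min\{1,(v_0/2)^{1/\beta}\}$ and follow a characteristic backward. At heights $\eta\le\eta_1$, (11) gives $|v-v_0|\le\eta^\beta\le v_0/2$. Hence
$$\eta^\beta\le v_0/2\le v\le3v_0/2 .$$
The height $\eta_1$ is therefore reached in time at most $\int_0^1\eta^{-\beta}d\eta<2$, and Lemma 7 gives $\kappa\ge c$ on the whole arc.

If $v_0>2$, we would have $v>1$ at height $\eta_1=1$, which is impossible. So $v_0=2\eta_1^\beta\le2$ and $q(s_1)\le3\eta_1^\beta$.

Integrating the last inequality in (11) gives, for $s_0\le s\le s_1$,
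$$q(s)\le3\eta_1^\beta\,e^{-\int_s^{s_1}2\kappa}+\int_s^{s_1}e^{\alpha r}\,e^{-\int_s^r2\kappa}\,dr . \tag{15}$$
We use this twice. First, $\kappa\ge c$ and $e^{\alpha r}\le e^{\beta r}$ give $q(s)\le C\eta_1^\beta e^{-2c(s_1-s)}$. Hence $\int_{s_0}^{s_1}(q/v)\,ds\le C$.

By (9), it follows that $\int_{s_0}^r2\kappa\ge r-s_0-C$ for $r\in[s_0,s_1]$. Inserting this in (15) gives
$$q(s_0)\le C\big(\eta_0\eta_1^{\beta-1}+\eta_0^\alpha\big)\le C\eta_0^\beta . \tag{16}$$

For $\eta\ge1$ we have $|g'|\le\eta^{-2}$ and $|g|\le1$. Thus $|g'|\le C\eta^{\beta-1}$ in the whole half-plane. Integrating along vertical and horizontal segments shows that $g$ extends to a bounded $C^\beta$ function on the closed half-plane. Its boundary value is $-Hm_t+i\pi m_t$, which proves the main estimates.

Finally let $\alpha>1/3$ and $\eta_0\le1$. If $v_0\le2\eta_0^{1/3}$, then $v_0^2|g'|\le v_0^3/\eta_0\le8$. Otherwise $v_0=2\eta_1^{1/3}$, and (16) gives $v_0^2|g'|\le C\eta_0^{\alpha-1}$. So $|\nabla(v^3)|\le C\eta^{\alpha-1}$, a bound which is trivial for $\eta\geq1$. Hence $[m_t^3]_\alpha\le C$. ∎

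## 4. Comparison for continuous drifts

If $h$ is bounded and $h'\in L^2$, then $Ah=\lim_{r\to0}\pi(h-h^r)/r$ in $L^2$. Positivity of the Poisson kernel gives two almost-everywhere inequalities:
$$Ah\le0\ \text{ on }\{h=0\}\ \text{ if }h\ge0,\qquad\quad A(h^2)\le2h\,Ah . \tag{17}$$
Let $Q(\phi)=\int\phi\,(A+1)\phi$, a squared norm on $H^{1/2}(\mathbb R)$. We first record the standard facts we need about the obstacle problem for $Q$.

**Lemma 8 (envelope).** *Let $w$ be bounded, with $w'\in L^2$ and $w<0$ outside $(-R,R)$. There is $\phi\in H^1$ with $\phi\ge w_+$ such that $\mu=(A+1)\phi$ has the following properties.*

1. *$\mu\ge0$, $\mu=0$ on $\{\phi>w\}$, and $\|\mu\|_2\le\|(A+1)w\|_{L^2(-R,R)}$.*
2. *Almost everywhere on $\{\phi=w\}\subset(-R,R)$, we have $\phi'=w'$ and $A\phi\le Aw$.*
3. *$Q(\phi)=\int\mu w$. If $\tilde\phi$ is the envelope of another such function $\tilde w$, then $Q(\phi)-Q(\tilde\phi)\le2\int\mu\,(w-\tilde w)$.*

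*Proof.* Let $\phi_j$ minimize $Q(\phi)+j\|(w-\phi)_+\|_2^2$ over $H^{1/2}$. Then
$$(A+1)\phi_j=\mu_j:=j(w-\phi_j)_+\in L^2 .$$
So $\phi_j\in H^1$. Also $\phi_j\ge0$, because $(A+1)^{-1}$ preserves positivity. Hence $\mu_j$ is supported in $[-R,R]$.

Put $h=w-\phi_j$. Applying (17) to $h_-$ gives $\int h_+(A+1)h\ge Q(h_+)\ge0$. That is,
$$\|\mu_j\|_2^2\le\int\mu_j\,(A+1)w .$$
Thus $\mu_j$ satisfies the bound in part 1, and $(w-\phi_j)_+\to0$ in $L^2$. A subsequence of $\phi_j$ converges weakly in $H^1$ and locally uniformly. Its limit $\phi\ge w_+$ satisfies part 1.

Part 2 follows from (17) applied to $\phi-w\ge0$, since the derivative of $\phi-w$ vanishes a.e. on its zero set. Part 3 follows from $\int\mu\phi=\int\mu w$, from $\tilde\phi\ge\tilde w$, and from the convexity inequality $Q(\tilde\phi)\ge Q(\phi)+2\int\mu(\tilde\phi-\phi)$. ∎

**Lemma 9.** *Let $\phi\in H^1$ and $\mu=(A+1)\phi$. Let $a=\nu^\eta$ for a probability measure $\nu$, and let $\ell$ be bounded and Lipschitz. Then*
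$$\int\mu\,\big(aA\phi+(Ha)\phi'\big)\ge\frac12\int a\big((A\phi)^2+\pi^2\phi'^2\big), \tag{18}$$
$$\Big|\int\mu\,\ell\,\phi'\Big|\le\frac12\|\ell'\|_\infty\,Q(\phi). \tag{19}$$

*Proof.* The function $G(z)=\int\phi'(x)(x-z)^{-1}dx$ belongs to the Hardy space $\mathcal H^2$ and has boundary value $-A\phi+i\pi\phi'$. The function $-Ha+i\pi a$ is the boundary value of a bounded holomorphic function. Its product with $G^2$ lies in $\mathcal H^1$, so it has integral zero. Taking imaginary parts,
$$\int(Ha)\,\phi'A\phi=-\frac12\int a\big((A\phi)^2-\pi^2\phi'^2\big).$$
So the term $A\phi$ in $\mu$ contributes exactly the right side of (18). By the antisymmetry of $H$ and (17), the term $\phi$ contributes
$$\int a\big(\phi A\phi-\tfrac12A(\phi^2)\big)\ge0 .$$

For (19), use $\partial_\eta\operatorname{Im}G^2=\partial_\xi\operatorname{Re}G^2$, integration by parts and Plancherel's theorem:
$$2\pi\Big|\int\ell\,\phi'A\phi\Big|=\Big|\iint_{\eta>0}\ell'(\xi)\operatorname{Re}G^2\Big|\le\|\ell'\|_\infty\iint_{\eta>0}|G|^2=\pi\|\ell'\|_\infty\int\phi A\phi .$$
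It remains to add $|\int\ell\phi'\phi|\le\frac12\|\ell'\|_\infty\int\phi^2$. ∎

**Proposition 10 (comparison).** *Let $m,\tilde m$ be solutions with drifts $b,\tilde b$ bounded by $B$, where $b(t,\cdot)$ is continuous for each $t$. Suppose that $(\tilde b-b)\tilde m\le\theta(t)$ a.e., where $0\le\theta\in L^1_{\rm loc}([0,\infty))$. Then $S(t)=\sup_x(u_t-\tilde u_t)$ satisfies*
$$S(t_1)\le S(t_0)+\int_{t_0}^{t_1}\theta\,dt\qquad(0\le t_0<t_1).$$

*Proof.* In Steps 1–3 we assume $t_0>0$. Note that $S\ge0$.

*Step 1: the regularized difference.* Fix $\epsilon>0$. By tightness, there is $R$ such that $|u_t^\eta-\tilde u_t^\eta|<\epsilon$ for $|x|\ge R$, $t\in[t_0,t_1]$ and $\eta\le1$.

Let $\ell$ be a mollification of $b$ in $x$ at a fixed scale. Put
$$\delta(t)=\sup_{|x|\le R}|b(t,x)-\ell(t,x)|\le2B,$$
$$k(t)=S(t_0)+\epsilon+\int_{t_0}^t(\theta+2\delta^2),\qquad w=u^\eta-\tilde u^\eta-k(t),\qquad a=\tfrac12(m^\eta+\tilde m^\eta).$$
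Since both measures are nonnegative,
$$|w_x|\le2a . \tag{20}$$

By Lemma 5,
$$(bm-\tilde b\tilde m)^\eta=b\,w_x+(b-\tilde b)\tilde m+r_\eta,$$
where $r_\eta\to0$ in $L^2((t_0,t_1)\times\mathbb R)$ as $\eta\to0$. So (5) gives
$$\partial_tw\le-2\delta^2-aAw-(Ha+b)\,w_x-r_\eta . \tag{21}$$

*Step 2: the energy of the envelope.* Apply Lemma 8 to $w(t,\cdot)$ to obtain $\phi$ and $\mu$, and put $E(t)=Q(\phi)$. Then $E(t_0)=0$, $E(t)\ge\|w_+(t)\|_2^2$, and
$$\|\mu\|_2\le\Lambda_\eta(t):=\|(A+1)w(t)\|_{L^2(-R,R)} .$$
For fixed $\eta$, the function $\Lambda_\eta$ is bounded. By Lemma 5, it is also bounded in $L^2(t_0,t_1)$ uniformly in $\eta$.

By Lemma 8(3), $E$ is absolutely continuous and $E'\le2\int\mu\,\partial_tw$ a.e. Combining this with (21) and Lemma 8(2) gives
$$\tfrac12E'\le-2\delta^2\!\int\mu-\int\mu\big(aA\phi+(Ha)\phi'\big)-\int\mu\,\ell\,\phi'+\delta\!\int\mu|\phi'|+\Lambda_\eta\|r_\eta\|_2 . \tag{22}$$

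*Step 3: absorbing the rough part of the drift.* Where $a\le\delta$, (20) and Lemma 8(2) give $\delta\mu|\phi'|\le2\delta^2\mu$. Where $a>\delta$,
$$\delta\mu|\phi'|\le\delta\big(\tfrac12(A\phi)^2+\phi'^2+\tfrac12\phi^2\big)\le\tfrac12a\big((A\phi)^2+\pi^2\phi'^2\big)+\tfrac12\delta\phi^2 .$$
Inserting these bounds and Lemma 9 in (22), we obtain
$$E'\le\big(\|\partial_x\ell\|_\infty+2B\big)E+2\Lambda_\eta\|r_\eta\|_2 .$$

By Grönwall's lemma, $E(t_1)\to0$ as $\eta\to0$ with $\ell$ fixed. Hence $S(t_1)\le k(t_1)$. Now let the mollification scale tend to zero. Since $b(t,\cdot)$ is continuous, $\int\delta^2dt\to0$ by dominated convergence. Letting $\epsilon\to0$ proves the claim for $t_0>0$.

*Step 4: the initial time.* It remains to show that $\limsup_{t\to0}S(t)\le S(0)$. This needs an argument because the initial measures may have atoms.

For $h>0$, the function $\hat u_t(x)=\tilde u_t(x+h+2Bt)$ is the distribution function of a solution with drift
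$$\tilde b(t,x+h+2Bt)-2B\le b(t,x).$$
Narrow convergence is convergence in the Lévy metric, so
$$\limsup_{t\to0}\,\sup_x(u_t-\hat u_t)\le S(0).$$
Steps 1–3 with $\theta=0$ then give $u_t\le\hat u_t+S(0)$ for all $t>0$. Letting $h\to0$,
$$S(t)\le S(0)+\sup_x\tilde m_t([x,x+2Bt]).$$
By (6) and (8), the last term tends to $0$ as $t\to0$. ∎

## 5. Proofs of Theorems 2 and 3

Proposition 10 with $\theta=0$ gives uniqueness and part 2 of Theorem 2. We next treat general kernels. We then prove existence and particle convergence for both theorems.

### Reduction to $f=1$

Let $f$ be as in Theorem 3, and put $\Phi(x)=\int_0^xf(y,y)^{-1/2}dy$. This map is bi-Lipschitz, and $\Phi'\in C_b^{1,\alpha}$. Define
$$K(x,y)=\frac{\Phi'(x)f(x,y)}{x-y}-\frac1{\Phi(x)-\Phi(y)}=\frac{F(x,y)}{x-y},$$
where
$$F(x,y)=\Phi'(x)f(x,y)-\Big(\int_0^1\Phi'\big(y+\tau(x-y)\big)\,d\tau\Big)^{-1}.$$

We have $F\in C_b^{1,\alpha}$ and $F(x,x)=0$. Thus
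$$K(x,y)=-\int_0^1\partial_2F\big(x,x+\tau(y-x)\big)\,d\tau$$
is bounded and $\alpha$-Hölder. Taylor's formula gives $|\partial_yK|\le C|x-y|^{\alpha-1}$. For $|x-y|>1$, the definition of $K$ gives
$$|\partial_yK|\le C\frac{|\partial_yf|}{|x-y|}+\frac C{|x-y|^2}.$$
Therefore
$$\sup_x\int|\partial_yK(x,y)|\,dy<\infty . \tag{23}$$

Let $m$ solve (3). Testing with $\zeta\circ\Phi$ shows that the push-forward $\Phi_\#m$ solves (2) with the drift $b_m$ defined by
$$b_m(t,\Phi(x))=\Phi'(x)\,b(t,x)+\int K(x,y)\,m_t(dy).$$
This drift is bounded and $\alpha$-Hölder in space, uniformly in $t$ and $m$. Theorem 1 gives the density bounds in Theorem 3.

For two solutions, integration by parts and (23) give
$$\|b_m(t)-b_{\tilde m}(t)\|_\infty\le C\,d_K(m_t,\tilde m_t).$$
The distance $d_K$ is invariant under $\Phi$. Applying Proposition 10 in both directions gives
$$d_K(m_t,\tilde m_t)\le d_K(m_0,\tilde m_0)+C\int_0^t(1+\tau^{-1/2})\,d_K(m_\tau,\tilde m_\tau)\,d\tau .$$
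Grönwall's lemma proves the stability estimate, and hence uniqueness.

### Particle limit and existence

We use the classical compactness argument of [14] and [1, §4.3]. Let $m^N$ be the empirical measure of (1), and let $\mathcal G_t(m_t,\zeta)$ denote the right side of (3). Under the hypotheses of either theorem, $\mathcal G_t(\cdot,\zeta)$ is narrowly continuous and
$$|\mathcal G_t|\le C(\|\zeta'\|_\infty+\|\zeta''\|_\infty).$$
On bounded time intervals, Itô's formula gives
$$\int\zeta\,dm^N_t-\int\zeta\,dm_0^N=\int_0^t\mathcal G_\tau(m^N_\tau,\zeta)\,d\tau+O(N^{-1}+\sigma_N^2)+M_t^N .$$
Here $M^N$ is a martingale with quadratic variation at most $\sigma_N^2\|\zeta'\|_\infty^2t/N$.

This identity gives asymptotic equicontinuity in time. Applied to a cutoff of $\{|x|\ge R\}$ at scale $R$, for which $|\mathcal G_t|\le C/R$, it also controls the tails. The laws of $m^N$ are therefore tight in the space of narrowly continuous curves. By dominated convergence, every limit law is concentrated on solutions starting from $m_0$. Uniqueness then gives convergence in probability.

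For existence, it now suffices to construct one non-colliding system for each $N$. Take $\sigma_N=0$ and distinct initial points whose empirical measures tend to $m_0$. The variables $Y_i=\Phi(X_i)$, with $\Phi=\mathrm{id}$ when $f=1$, satisfy
$$\dot Y_i=P_i+b_i,\qquad P_i=\frac1N\sum_{j\ne i}\frac1{Y_i-Y_j},$$
where the $b_i$ are bounded. A local solution exists by Carathéodory's theorem. Along it,
$$\frac d{dt}\sum_iY_i^2=N-1+2\sum_iY_ib_i,$$
$$\frac d{dt}\Big(-\frac1N\sum_{i<j}\log|Y_i-Y_j|\Big)=-\sum_iP_i(P_i+b_i)\le\frac14\sum_ib_i^2 .$$
The first identity rules out explosion, and the second then rules out collisions. This completes the proofs of Theorems 2 and 3. ∎

## 6. Proof of Theorem 4

*Confinement.* Choose $R,c_0>0$ such that $\operatorname{supp}m_0\subset[-R,R]$ and $\operatorname{sgn}(x)V'(x)\ge c_0$ for $|x|\ge R$. Put $r=2/c_0$ and take any $R'\ge R+2r$. Let $b=-V'$ on $[-R',R']$, extended continuously by constants. Let $m$ be the solution given by Theorem 2.

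Let $\omega$ be the semicircle law on $[R,R+2r]$. On its support,
$$H\omega(x)=\frac{2(x-R-r)}{r^2}\le c_0,$$
so $b\le-H\omega$ there. Hence $\omega$ is stationary for the bounded continuous drift $\max(b,-H\omega)\ge b$.

By Proposition 10, the distribution function of $\omega$ stays below $u_t$. This and the symmetric argument give
$$\operatorname{supp}m_t\subset[-R-2r,R+2r]\qquad\text{for all }t .$$
So $m$ solves the untruncated equation. Since $R'$ is arbitrary, Theorem 2 also gives the stated uniqueness.

*A stationary limit point.* Put
$$\mathcal W_\eta(t)=-\frac12\iint\log|x-y+2i\eta|\,m_t(dx)\,m_t(dy).$$
Because the supports are bounded, integrating (7) and letting $h\to\infty$ gives
$$\int_1^t\!\!\int J_\eta\,Hm^\eta=\mathcal W_\eta(1)-\mathcal W_\eta(t)\le C .$$
The constant is independent of $t\ge1$ and $\eta\le1$, by (6) and the support bound.

Put $J=m(Hm-V')$. By Lemma 5, $Hm^\eta\to Hm$ in $L^3$ and $J_\eta\to J$ in $L^{3/2}$ on $(1,t)\times\mathbb R$. Hence $\int_1^t\!\int J\,Hm\le C$. Also
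$$\int_1^t\!\!\int JV'=\int V\,dm_t-\int V\,dm_1$$
is bounded; this identity follows by approximating $V$ in $C^1$ on the common support. Subtracting, we get
$$\int_1^\infty\!\!\int m\,(Hm-V')^2\,dx\,dt<\infty .$$

Choose $t_j\to\infty$ such that $m_{t_j}\in L^3$, the inner integral tends to $0$, and $m_{t_j}$ converges narrowly to some $m_\infty$. By the Cauchy–Schwarz inequality, for each test function $\zeta$,
$$\mathcal G(m_{t_j},\zeta)=\int\zeta'(x)\,J(t_j,x)\,dx\longrightarrow0 .$$
So $m_\infty$ is a stationary solution.

*Convergence of the whole trajectory.* By (6) and (8), $m_\infty$ has no atoms. Narrow convergence therefore implies $d_K(m_{t_j},m_\infty)\to0$. By Theorem 2, $d_K(m_t,m_\infty)$ is nonincreasing, so it tends to $0$.

If $V'$ is locally Hölder, Theorem 1 bounds the densities uniformly for $t\ge1$ in $C^{\beta''}$, for each $\beta''<\min(\alpha,1/3)$. The Arzelà–Ascoli theorem and interpolation give the last claim. ∎

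## References

1. G. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.
2. C. Bertucci, M. Debbah, J.-M. Lasry, P.-L. Lions, A spectral dominance approach to large random matrices, *J. Math. Pures Appl.* 164 (2022), 27–56.
3. C. Bertucci, J.-M. Lasry, P.-L. Lions, A spectral dominance approach to large random matrices: part II, *J. Math. Pures Appl.* 192 (2024); arXiv:2402.16376.
4. C. Bertucci, P.-L. Lions, P. E. Souganidis, Optimal control of the Dyson equation, arXiv:2610.06460.
5. P. Biane, On the free convolution with a semi-circular distribution, *Indiana Univ. Math. J.* 46 (1997), 705–718.
6. P. Biane, R. Speicher, Free diffusions, free entropy and free Fisher information, *Ann. Inst. H. Poincaré Probab. Statist.* 37 (2001), 581–606.
7. A. Córdoba, D. Córdoba, A maximum principle applied to quasi-geostrophic equations, *Comm. Math. Phys.* 249 (2004), 511–528.
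8. C. Donati-Martin, B. Groux, M. Maïda, Convergence to equilibrium in the free Fokker–Planck equation with a double-well potential, arXiv:1605.09663.
9. N. Guillen, R. Schwab, Aleksandrov–Bakelman–Pucci type estimates for integro-differential equations, *Arch. Ration. Mech. Anal.* 206 (2012), 111–157.
10. J. Huang, B. Landon, Local law and mesoscopic fluctuations of Dyson Brownian motion for general β and potential, arXiv:1612.06306.
11. S. Li, X.-D. Li, Y.-X. Xie, On the law of large numbers for the empirical measure process of generalized Dyson Brownian motion, arXiv:1407.7234.
12. S. Mustapha, Trend to equilibrium for granular media equations under non-convex potentials and application to log gases, arXiv:2011.08547.
13. V. Pesce, Regularity of solutions of the Dyson equation and applications, arXiv:2605.26968.
14. L. C. G. Rogers, Z. Shi, Interacting Brownian particles and the Wigner law, *Probab. Theory Related Fields* 95 (1993), 555–570.
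15. S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty), *Duke Math. J.* 169 (2020), 2887–2935.
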